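\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\M}{\overline{M}}
\newcommand{\even}{\mathrm{even}}

\title{Mixed Frobenius structure and chains of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct a mixed Frobenius structure on the even weight quantum cohomology of any smooth quasi-projective variety or orbifold whose rational curves lie in the classes of a proper equivalence relation. No contraction of the curves, torus action or Calabi--Yau condition is required. We also construct a smooth variety whose quantum product is well defined but admits no mixed Frobenius structure, although no chain of rational curves in it escapes to infinity.
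\end{abstract}
\maketitle

\section{Introduction}
This paper is about the existence of mixed Frobenius structures on the quantum cohomology of non-compact varieties. Konishi and Minabe \cite[Theorems 8.8 and 9.3]{KM1} constructed such a structure for the canonical bundle of a weak Fano toric surface and for that of $\PP^3$. Theorem \ref{main} below does so for every smooth variety or orbifold whose rational curves lie in the classes of a proper equivalence relation. Theorem \ref{sharp} shows that the statement becomes false if one only assumes that the quantum product is defined.

We describe the two theorems and then compare them with earlier work. A variety is a reduced quasi-projective scheme over $\C$, possibly reducible. Rational curves are complete, and modules are finite dimensional.

\subsection{Existence}
The quantum product of a smooth variety $Y$ of dimension $n$ is defined as soon as the evaluation maps are proper \cite[\S 1.4]{BG}, but in general there is no Poincar\'e pairing. A mixed Frobenius structure (MFS) replaces the pairing by a filtration $I_\bullet$ by ideals, with a flat invariant metric of some charge $D_k$ on each quotient $I_k/I_{k-1}$. The refined definition in \cite{KM2} allows arbitrary charges. The original one in \cite{KM1} asks that $D_k=D-k$, and $D$ is then called the reference charge.

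We say that the rational curves of $Y$ are \emph{confined} if, for each bound on the degree, they lie in the classes of a Zariski closed equivalence relation which is proper over $Y$. This holds if they are contracted by a proper morphism. It also holds if they lie in a complete subvariety, contractible or not, as in the total space of a concave vector bundle. The condition is inherited by products and by any variety proper over $Y$.

Under this hypothesis we construct a filtration of $H^{\even}(Y,\C)$ by quantum ideals, with nondegenerate invariant forms on the quotients (\S\ref{sec:MFS}). The forms are symmetric in even weight and skew-symmetric in odd weight. In particular the even weight part $H^+$ carries a MFS. If the cohomology is pure or of Tate type, then $H^+$ is the whole of $H^{\even}$. The same holds for orbifolds.

The equivalence relation need not have a quotient, so the decomposition theorem is not available. In its place we prove that the simple modules over the convolution algebra of the relation are self-dual (\S\ref{sec:conv}).

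\subsection{Non-existence}
One would like to assume only that the evaluation maps are proper. This is not possible. In \S\ref{sec:constr} we build smooth varieties with a prescribed configuration of rational curves and compute some of their two-point invariants. In \S\ref{sec:examples} we use them to prove the negative statements in the following table.
\begin{center}
\medskip
\begin{tabular}{l|l}
hypothesis & structure on $H^+$\\ \hline
curves properly contracted & MFS of reference charge $n+1$\\
curves confined & MFS, but in general no reference charge\\
evaluation maps proper & in general no MFS
\end{tabular}
\medskip
\end{center}
In the example for the last line, the relation of being joined by a chain of rational curves even has Zariski closure proper over $Y$. This closure fails only to be transitive. A further example shows that $H^+$ cannot be replaced by $H^{\even}$.

We do not claim that confinement is necessary for an individual variety. Nor do we study convergence: as in \cite{KM2}, the structures are formal, and they are analytic wherever the quantum product converges.

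\subsection{Relation to earlier work}
The closest result is that of the sequel \cite{KM2}. It gives a formal MFS for any concave vector bundle on a smooth projective variety, as a limit of the equivariant theory. Such total spaces satisfy our hypothesis, although our filtration may differ from the one found there. For the canonical bundles in the two theorems of \cite{KM1} we recover the same filtration (\S\ref{sec:canonical}). Shamoto \cite{Sha} proved a construction theorem for MFS's and applied it to local B-models. Mochizuki \cite{Mo} compared the two sides of toric local mirror symmetry as mixed TEP-structures. Shoemaker \cite{Sho} obtained a flat pairing on one ideal, the image of compactly supported cohomology.

Several ideas are borrowed. Quantum multiplication is treated as convolution in \cite{MO}. The convolution algebra of a proper \emph{morphism} is analyzed in \cite[\S 8.6]{CG}, and \S\ref{sec:contraction} rests on that analysis. Lemma \ref{generic} is a variant of the generic quotients of Campana and Koll\'ar \cite[IV.4]{Ko1}; for the failure of global quotients see \cite{Ko2}. The affine bundle in \S\ref{sec:constr} is a variant of Jouanolou's device \cite{Jo}.

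\section{The convolution algebra of a proper equivalence relation}
\label{sec:conv}
\subsection{Preliminaries}
\begin{definition}
A \emph{proper equivalence relation} on a variety $V$ is a Zariski closed subset $R\subset V\times V$ which is an equivalence relation on closed points and whose projections to $V$ are proper.
\end{definition}
We write $R(T)$ for the union of the classes meeting $T\subset V$. It is closed if $T$ is closed. We call $T$ saturated if $R(T)=T$.

We use the following facts from mixed Hodge theory \cite{De,PS}, suppressing Tate twists.
\begin{itemize}
\item[(H1)] Pull-back, cup product with supports, proper push-forward and Poincar\'e duality are morphisms of mixed Hodge structures. Deligne's splitting identifies the complexification of a mixed Hodge structure with that of its $\mathrm{Gr}^W$, compatibly with morphisms and tensor products.
\item[(H2)] The Borel--Moore homology $H^{BM}_j(T)$ has weights $\geq -j$. Put
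$$\Pi(T)=\bigoplus_{j\ \even}W_{-j}H^{BM}_j(T,\R).$$
A proper surjection induces a surjection on $\Pi$. For closed $T'\subset T$ the sequence $\Pi(T')\to\Pi(T)\to\Pi(T\setminus T')\to0$ is exact.
\item[(H3)] If $X\to Z$ is smooth and projective, with $Z$ smooth and connected, the image of $W_kH^k(X)\to H^k(X_z)$ is the space of monodromy invariants.
\end{itemize}

Let $V$ be a variety with quotient singularities, so that it satisfies Poincar\'e duality over $\R$. Its components $V_c$ may have different dimensions $d_c$. Let $R$ be a proper equivalence relation on $V$. Regard Borel--Moore classes on $R$ as cohomology classes on $V\times V$ with support in $R$, and set
$$
ab=p_{13*}(p_{12}^*a\cup p_{23}^*b),\qquad ax=p_{1*}(a\cup p_2^*x).
$$
Then $H^{BM}_{\even}(R,\R)$ is an associative algebra acting on $H^{\even}(V,\R)$ \cite[\S 2.7]{CG}. Its unit is the diagonal, and exchanging the factors gives an anti-involution $a\mapsto a^t$. We grade the module and the algebra by
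$$
\nu=k-d_c\ \text{ on }H^k(V_c),\qquad
\nu=d_c+d_{c'}-j\ \text{ on }H_j^{BM}(R\cap (V_c\times V_{c'})).
$$
By (H1) all this passes to
$$
\A=\mathrm{Gr}^WH^{BM}_{\even}(R,\R),\qquad H_\R=\mathrm{Gr}^WH^{\even}(V,\R).
$$
The number $w+j$ attached to $\mathrm{Gr}^W_wH^{BM}_j$ is nonnegative and additive under convolution. Hence $\A$ is the direct sum of the subalgebra $A(V):=\Pi(R)$ and a nilpotent ideal.

The Weil operator $C$, which is $(\sqrt{-1})^{p-q}$ in type $(p,q)$, acts compatibly on $\A$ and $H_\R$. It preserves this decomposition and commutes with transposition. Let $\A[C]$ be the crossed product of $\A$ with the cyclic group of order four generated by $C$. We put $\nu(C)=0$ and $C^t=C^{-1}$. Then $H_\R$ is a graded $\A[C]$-module. We use the same notation for other crossed products. Note that $C^2$ is central in $A(V)[C]$, because $A(V)$ has even weights.

\begin{definition}
A \emph{good form} on a graded module $L$ is a nondegenerate bilinear form $g$ such that
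$$
g(ax,y)=g(x,a^ty),\qquad g(y,x)=g(C^2x,y),
$$
and such that, for some constant $\kappa$, we have $g(x,y)=0$ unless $\nu(x)+\nu(y)=2\kappa$.
\end{definition}
The constant $\kappa$ is necessarily the \emph{mean degree} of $L$, that is, the average of $\nu$ over a homogeneous basis.

\begin{theorem}\label{selfdual}
Every simple graded $\A[C]$-module has a good form.
\end{theorem}
The nilpotent ideal acts by zero on a simple module, so we may work with $A(V)[C]$. We need three lemmas.

\subsection{Smooth families}
\begin{lemma}\label{smooth}
Theorem \ref{selfdual} holds for the relation $X\times_ZX$ on $X$, if $X\to Z$ is smooth and projective and $Z$ is smooth and connected.
\end{lemma}
\begin{proof}
Here convolution can be computed on $X\times_ZX\times_ZX$. So restriction to a fiber is a homomorphism $A(X)\to\mathrm{End}\,H^*(X_z,\R)$. It takes transposition to the adjoint for the intersection form, and the action of $C$ to conjugation by the Weil operator. By (H3), its image $B$ consists of all endomorphisms which commute with the monodromy and preserve the parity of the degree.

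The kernel is nilpotent. Indeed, cover $Z$ by contractible open sets $U_1,\dots,U_m$. An element of the kernel vanishes over each $U_i$, so it lifts to a class supported over $Z\setminus U_i$. Hence a product of $m$ such elements is zero. It remains to treat a simple graded $B[C]$-module $L$.

Let $\omega$ be an ample class on $X$. For a primitive class $x$ of degree $k$ on a component of $X_z$ of dimension $l$, put
$$
s(\omega^jx)=(-1)^{k(k-1)/2}\,\omega^{l-k-j}x\qquad(0\leq j\leq l-k).
$$
This defines $s\in B$ with $s^t=s$, $s^2=1$ and $sC=Cs$. Put $\star=sC$. By the Hodge--Riemann relations, $\langle x,y\rangle=\int_{X_z}(\star x)\cup y$ is a Euclidean inner product. The algebra $B[C]$ acts faithfully on the Euclidean space $H^*(X_z,\R)\otimes\R[\mathbb{Z}/4]$, with $C$ acting diagonally, and the adjoint of $b$ there is $\star\, b^t\star^{-1}\in B[C]$. Hence $B[C]$ is semisimple, and $L$ embeds in this faithful module if we forget the grading. Define
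$$
g(x,y)=\langle x,\star y\rangle\qquad(x,y\in L).
$$
Then $g$ is nondegenerate and $g(bx,y)=g(x,b^ty)$. Since $\star$ is orthogonal and $\star^2=C^2$, we also have $g(y,x)=g(C^2x,y)$.

Finally, let $h\in B$ act by $k-l$ on $H^k$ of a component of dimension $l$. Then $[h,b]=\nu(b)b$ and $h^t=-h$. The first equation shows that the diagonalizable operator $\nu-h$ on $L$ commutes with $B[C]$, so it is a constant $\kappa$. The second shows that $g(x,y)=0$ unless $\nu(x)+\nu(y)=2\kappa$.
\end{proof}

\subsection{Reduction to a smooth family}
\begin{lemma}\label{generic}
Let $T\subset V$ be closed and irreducible, and let $S=R(T)$. There are a closed saturated subset $S'\subsetneq S$, a smooth projective morphism $X\to Z$ with $Z$ smooth and connected, and a proper surjection $\mu:X\to S\setminus S'$ such that $(\mu\times\mu)^{-1}(R)=X\times_ZX$.
\end{lemma}
\begin{proof}
Over a dense open subset $T^\circ\subset T$, the classes $R(x)$ form a flat family with reduced projective fibers. This gives a morphism from $T^\circ$ to the Hilbert scheme of a projective closure of $V$. Let $\bar Z$ be the closure of its image, and let $\U$ be the intersection of the universal family with $\bar Z\times V$. Then $\U\to\bar Z$ is flat and $\mu:\U\to V$ is proper. Take a projective resolution $\tilde\U\to\U_{\rm red}$. Choose a smooth dense open subset $Z_0\subset\bar Z$, contained in the image of $T^\circ$, over which $\tilde\U$ is smooth. The fibers $\U_z$ $(z\in Z_0)$ are distinct equivalence classes, and $\U$ is projective over $Z_0$.

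By flatness, the parts of $\U$ and of $\U\times_{\bar Z}\U$ over $Z_0$ are dense. Hence $T\subset\mu(\U)\subset S$, and every fiber $\U_z$ $(z\in\bar Z)$ lies in a single class. Put
$$
S'=R\big(\mu(\U|_{\bar Z\setminus Z_0})\big),\qquad Z=\{z\in Z_0\mid \U_z\cap S'=\emptyset\}.
$$
The set $Z$ is open. For each $z'\notin Z_0$ there is at most one $z\in Z_0$ with $\U_z\cap\U_{z'}\neq\emptyset$. So $\dim(Z_0\setminus Z)\leq\dim(\bar Z\setminus Z_0)$, and $Z$ is not empty. We have $\mu^{-1}(V\setminus S')=\U|_Z$. A point of $S\setminus S'$ is equivalent to a point of $T\setminus S'$, so it lies in $\U_z$ for some $z\in Z$. Thus $X=\tilde\U|_Z$ has the required properties.
\end{proof}

\begin{lemma}\label{morita}
Let $\Lambda=A(V)[C]$, and let $e\in\Lambda$ be the diagonal of a union of components of $V$.\\
(i) If $L$ is a simple graded $\Lambda$-module with $eL\neq0$, then $eL$ is a simple graded $e\Lambda e$-module. All simple graded $e\Lambda e$-modules arise in this way.\\
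(ii) Such an $L$ has a good form if and only if $eL$ has one.
\end{lemma}
\begin{proof}
(i) Any nonzero homogeneous $x\in eL$ generates $L$, so $e\Lambda ex=eL$. Conversely, given a simple graded $e\Lambda e$-module $L_0$, take a simple graded quotient of $\Lambda e\otimes_{e\Lambda e}L_0$.

(ii) Since $e^t=e$, the decomposition $L=eL\oplus(1-e)L$ is orthogonal for any good form. So a good form restricts to a good form. Conversely, let $g$ be a good form on $eL$. On $\Lambda e\otimes_{e\Lambda e}eL$ put
$$g'(a\otimes x,b\otimes y)=g(x,a^tb\,y).$$
This form has all the required properties except nondegeneracy. The kernel of the surjection onto $L$ is a submodule killed by $e$. For $z$ in this kernel, $g'(a\otimes x,z)=g'(e\otimes x,ea^tz)=0$. So $g'$ descends to a nonzero form on $L$. Its radical is a graded submodule, hence zero.
\end{proof}

\subsection{Proof of Theorem \ref{selfdual}}
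For a closed saturated $S\subset V$, let $J(S)\subset A(V)$ be the image of $\Pi(R\cap (S\times S))$. By (H2) it is the kernel of the restriction $A(V)\to A(V\setminus S)$, which is a surjective algebra homomorphism. Also by (H2), $J(S_1\cup S_2)=J(S_1)+J(S_2)$.

Let $L$ be a simple graded $A(V)[C]$-module. Choose $S$ minimal such that $J(S)L\neq0$. It is the union of the sets $R(T)$, where $T$ runs over its irreducible components. By minimality $S=R(T)$ for one of them. Take $S'$ and $\mu:X\to S\setminus S'$ as in Lemma \ref{generic}. Since $J(S')L=0$, we may replace $V$ by $V\setminus S'$ and assume that $S'$ is empty.

Give $V'=V\sqcup X$ the pull-back of $R$ under the proper map $\mathrm{id}\sqcup\mu$. Let $e,e'\in A(V')$ be the diagonals of $V$ and of $X$. Then
$$eA(V')e=A(V),\qquad e'A(V')e'=A(X),$$
where $X$ carries the relation $X\times_ZX$. Let $\theta\in eA(V')e'$ be the graph of $\mu$. For $b\in A(X)$ we have $\theta b\,\theta^t=(\mu\times\mu)_*b$. The map $X\times_ZX\to R\cap(S\times S)$ is proper and surjective, so (H2) gives
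$$
J(S)=\theta A(X)\,\theta^t.
$$
Write $L=eL'$ with $L'$ a simple graded $A(V')[C]$-module. Since $J(S)L\neq0$, we have $e'L'\neq0$. By Lemma \ref{smooth}, $e'L'$ has a good form. By Lemma \ref{morita}, so has $L'$, and then so has $L$.\qed

\section{The mixed Frobenius structure on quantum cohomology}
\label{sec:MFS}
\subsection{Quantum cohomology}
By an orbifold we mean a nonempty open substack $\mathcal{Y}$ of a smooth connected proper Deligne--Mumford stack with projective coarse space. Let $n=\dim\mathcal{Y}$. Let $Y$ and $V$ be the coarse spaces of $\mathcal{Y}$ and of its inertia stack. Then $V$ has quotient singularities and is finite over $Y$. For a smooth variety, $\mathcal{Y}=Y=V$. Put
$$
H=H^{\even}(V,\C)=H^+\oplus H^-,\qquad |x|=\tfrac12\deg x+\mathrm{age}(x),
$$
where $H^+$ and $H^-$ are the parts of even and odd weight in Deligne's splitting.

Let $\M_{k,\beta}$ be the moduli stack of $k$-pointed genus zero (twisted) stable maps to $\mathcal{Y}$ of class $\beta\in H_2(Y,\mathbb{Q})$, with evaluation maps $ev_i$ to $V$. We measure degrees of curves by an ample line bundle on $Y$.

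\begin{definition}
The rational curves of $Y$ are \emph{confined} if for every $d$ there is a proper equivalence relation on $Y$ such that each rational curve of degree $\leq d$ lies in a single class.
\end{definition}

\begin{lemma}\label{proper}
(i) Suppose that for each $\beta$ and each compact $K\subset Y$, the stable maps of class $\beta$ which meet $K$ have image in a fixed compact subset of $Y$. Then the evaluation maps are proper. This applies if the rational curves are confined.\\
(ii) Let $Y$ be a smooth variety with proper evaluation maps. Suppose that for all $d$ and $y$, the points joined to $y$ by chains of rational curves of degree $\leq d$ form a Zariski closed set. Then the rational curves are confined.
\end{lemma}
\begin{proof}
(i) The maps with image in a given compact subset of $Y$ form a closed subset of the moduli of stable maps to a compactification. So the preimage of $K$ under evaluation is compact. In the confined case we use the compact set $R(K)$.

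(ii) Let $R_1$ be the union of the diagonal and the images of $\M_{2,\beta}$ in $Y\times Y$ for $\deg\beta\leq d$. Its iterated composites $R_m$ are closed, symmetric and proper over $Y$. An irreducible complex variety is not a countable union of proper closed subsets. So for each $y$ the sequence $R_m(y)$ stabilizes. By the same fact and Noetherian induction, the increasing constructible sets $\{y\mid R_m(y)=R_{m+1}(y)\}$ are eventually equal to $Y$. Then $R_m$ is transitive.
\end{proof}

Assume that the evaluation maps are proper. For $x,\gamma_i\in H$ define
\begin{equation}\label{mbeta}
m_\beta(x,\gamma_1,\dots,\gamma_k)=\tau\,ev_{1*}\Big(ev_2^*x\cup\prod_{i=1}^kev_{i+2}^*\gamma_i\cap[\M_{k+2,\beta}]^{vir}\Big).
\end{equation}
For a variety, $\tau$ is the identity. For an orbifold, the virtual class is normalized as in \cite{CR}, and $\tau$ is the inversion of sectors multiplied on each sector by the order of its generic stabilizer. Thus the orbifold pairing is $\int_Vx\cup\tau^{-1}y$ when $x$ has compact support. The quantum product and the Euler vector field are
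$$
x\circ_{\mathbf t}y=\sum_{\beta,k}\frac{q^\beta}{k!}\,m_\beta(x,y,\underbrace{\mathbf t,\dots,\mathbf t}_k),\qquad
\mathsf{E}=c_1(\mathcal{Y})+\sum_a(1-|\gamma_a|)\,t^a\frac{\partial}{\partial t^a},
$$
where $\mathbf t=\sum t^a\gamma_a$ in a homogeneous basis. The usual axioms hold \cite{AGV,BG,Sho}. So these data and the trivial connection form a formal Saito structure on $H$ in the sense of \cite[\S 5.2]{KM2}. Virtual classes are algebraic, so by (H1) the structure restricts to $H^+$.

\begin{definition}
A \emph{filtered form} on a graded vector space is a finite exhaustive increasing filtration $I_\bullet$ by graded subspaces, with nondegenerate bilinear forms $g_k$ on $I_k/I_{k-1}$ and numbers $D_k$ (the charges) such that $g_k(x,y)=0$ unless $|x|+|y|=D_k$. Two maps $a,a'$ in opposite directions between spaces with filtered forms are \emph{adjoint} if they preserve the filtrations and $g_k(ax,y)=g_k(x,a'y)$ for all $k$.
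\end{definition}

Flat subbundles and flat metrics are constant, and the operators $m_\beta(-,\gamma_1,\dots,\gamma_k)$ with $k\geq1$ are the Taylor coefficients of quantum multiplication. Therefore a MFS on $H$ in the sense of \cite[\S\S 4.2, 5.2]{KM2} is the same as \emph{a symmetric filtered form for which all these operators are self-adjoint}. The same holds for $H^+$, with $\gamma_i\in H^+$. By the divisor axiom, the two-point operators $m_\beta(-)$ with $\beta\neq0$ are then self-adjoint too. If $D_k=D-k$, we obtain a MFS of reference charge $D$ in the sense of \cite[Definition 6.2]{KM1}.

\subsection{Results}
\begin{theorem}\label{main}
Let $\mathcal{Y}$ be an orbifold of dimension $n$ such that the rational curves of $Y$ are confined.\\
(i) There is a filtered form on $H$ for which all the operators $m_\beta(-,\gamma_1,\dots,\gamma_k)$ are self-adjoint. It is the orthogonal sum of a symmetric filtered form on $H^+$ and a skew-symmetric one on $H^-$. In particular, the quantum cohomology $H^+$ carries a mixed Frobenius structure.\\
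(ii) If the rational curves are contracted by a proper morphism from $Y$ to a variety, then the structure can be chosen of reference charge $n+1$.
\end{theorem}

\subsection{Proof of Theorem \ref{main} (i)}\label{sec:proof1}
The operators $m_\beta(-,\gamma_1,\dots,\gamma_k)$ span a finite dimensional space. So it suffices to treat those with $\deg\beta\leq d$ for one large $d$. Choose a proper equivalence relation on $Y$ for this $d$, and let $R$ be its pull-back to $V$. For these $\beta$, the map $(ev_1,ev_2)$ takes values in $R$. The operator \eqref{mbeta} is therefore $\tau a$, where
$$
a=(ev_1,ev_2)_*\Big(\prod_iev_{i+2}^*\gamma_i\cap[\M_{k+2,\beta}]^{vir}\Big)\in H^{BM}_{\even}(R,\C).
$$
Exchanging the first two markings shows that $a^t=a$. By (H1) we identify this algebra and its module $H$ with $\A\otimes\C$ and $H_\R\otimes\C$. The graph of the inversion lies in $R$. So $\tau$ is an invertible element of $\A$ of degree zero. It satisfies $\tau^t=\tau$ and commutes with $C$.

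Choose a filtration of $H_\R$ by graded $\A[C]$-submodules such that
\begin{equation}\label{layers}
\text{the $k$-th quotient is a sum of simple modules of one mean degree $\kappa_k$.}
\end{equation}
For instance, take the socle filtration and refine each layer by mean degree. This choice depends only on $R$. Let $I_\bullet$ be the complexification. Theorem \ref{selfdual} gives a good form $g$ on each quotient, and we put
$$
g_k(x,y)=g(x,\tau^{-1}y).
$$
Then $g_k(\tau ax,y)=g(x,ay)=g_k(x,\tau ay)$, as required.

The element $C^2$ is self-adjoint and acts by $\pm1$ on $H^\pm$. So the filtered form splits orthogonally and has the stated symmetry. The projections to the sectors are symmetric elements of $\A$. Hence $I_k$ is graded for $|\cdot|$, and $g_k$ pairs each sector $V_c$ only with its inverse. The ages of these two sectors add up to $n-d_c$. If $g_k(x,y)\neq0$, then
$$
|x|+|y|=\tfrac12\big(\nu(x)+\nu(y)\big)+d_c+(n-d_c)=n+\kappa_k.
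$$
Thus $g_k$ has charge $D_k=n+\kappa_k$.\qed

\subsection{Proof of Theorem \ref{main} (ii)}\label{sec:contraction}
Let $f:V\to Z$ be induced by the contraction, and take $R=V\times_ZV$. By \S\ref{sec:proof1}, it suffices to find a filtration satisfying \eqref{layers} with $\kappa_k=1-k$.

The morphism $f$ is projective. Put $K=\bigoplus_cRf_*\C_{V_c}[d_c]$, so that $H^*(V,\C)=\mathbb{H}^*(Z,K)$ with the grading $\nu$. By the decomposition and relative hard Lefschetz theorems \cite[\S 6.2]{BBD}, we have $K\cong\bigoplus_iP_i[-i]$ with $P_i$ semisimple perverse sheaves, and an ample class $\omega$ induces isomorphisms $\omega^i:P_{-i}\to P_i$. Moreover, the convolution operators from $H_*^{BM}(R,\C)$ are exactly the sums of operators induced by morphisms $K\to K[\nu]$ \cite[\S 8.6]{CG}. The proof of this fact uses smoothness only through Poincar\'e duality.

Define $L^j$ in degree $\nu$ as the image of $\mathbb{H}^\nu(Z,{}^p\tau_{\leq\nu-j}K)$. Truncation is functorial, so $L^j$ is a submodule. On
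$$
L^j/L^{j+1}=\bigoplus_i\mathbb{H}^j(Z,P_i)
$$
the operators act through the whole of the semisimple algebra $\mathrm{End}(\bigoplus_i P_i)$. The summand with index $i$ has degree $i+j$. So $\omega^i$ maps degree $j-i$ isomorphically onto degree $j+i$.

The part of $L^j/L^{j+1}$ of even cohomological degree is semisimple over $\A\otimes\C$. Indeed, given a graded submodule, choose an equivariant projection onto the module it generates under all the operators, and keep the component which preserves degree and parity. Each simple summand inherits the Lefschetz property, so it has mean degree $j$.

It follows that $L^j\cap H$ is the largest graded submodule of $H$ whose composition factors all have mean degree $\geq j$. Hence it is stable under $C$ and under the complex conjugation of $H_\R\otimes\C$. Averaging projections over these two operators shows that the real quotients are semisimple over $\A[C]$. Thus $I_k=L^{1-k}\cap H$ has the required property.\qed

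\subsection{Canonical bundles}\label{sec:canonical}
Let $Y$ be the total space of $K_X$, where $-K_X$ is nef and big. The affinization $f$ of $Y$ is projective and birational, and the zero section $X$ is one of its fibers. We compute the filtration of \S\ref{sec:contraction}.

A class $\alpha\times\alpha'$ on $X\times X\subset R$ acts by $x\mapsto c_1(K_X)\,\alpha\int_X\alpha'x$, and these classes span the image of an ideal. So $c_1(K_X)H$ is the unique simple submodule of $H$, and it is the first nonzero step. Up to a scalar its only invariant form is
$$\big(c_1(K_X)x,\;c_1(K_X)y\big)\mapsto\int_Xc_1(K_X)\,xy,$$
which has charge $n$. Hence $I_0=0$ and $I_1=c_1(K_X)H$. Since $f$ is birational, the unit is nonzero in $\mathbb{H}^{-n}(Z,P_0)$. So it spans $I_{n+1}/I_n$, which has charge zero. If $X$ is a surface, the remaining classes have $|x|=1$ and therefore form $I_2/I_1$.

For weak Fano toric surfaces and for $\PP^3$ these are exactly the filtrations of \cite{KM1}. The products agree by \cite[Remark 8.7]{KM1}. On the quotients other than $I_1$, quantum multiplication is scalar for degree reasons, so we may use the metrics chosen there.

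\section{Varieties with prescribed rational curves}
\label{sec:constr}
\subsection{Construction}
Let $F$ be a variety of pure dimension $d$. Let $F_i$ be the components of its normalization and $N_j$ the components of its singular locus $N$. Fix $r\geq1$ and assume the following.
\begin{itemize}
\item[(F1)] $N$ is smooth. Near each point of $N_j$, the variety $F$ is analytically the product of $N_j$ with a union of linearly independent subspaces of a vector space, all of dimension one or all of dimension two.
\item[(F2)] $N$ contains no rational curve. Each $F_i$ either contains no rational curve, or is a $\PP^r$-bundle over a variety $B_i$ which contains none. A line in a fiber of such a bundle is called simply a \emph{line}.
\item[(F3)] For some embedding $F\subset\PP^m$, all lines have the same degree $h$. All lines have the same intersection number $\delta$ with the divisorial part of the preimage of $N$.
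\end{itemize}
A line is \emph{special} if its image meets a component of $N$ of codimension two in $F$, and \emph{ordinary} otherwise.

Choose a smooth connected locally closed subvariety $P\subset\PP^m$ in which $F$ is closed. Choose forms $\varphi_b$ of a common degree $e$ generating the ideal sheaf of $F$ in $P$. Let $x_a$ be the homogeneous coordinates. Let $y_{ab}$ and $w_1,\dots,w_t$ be fiber coordinates on copies of $\OO_P(-2)$ and of $\OO_P(-1)$ respectively. In the total space of the sum of these bundles, put
$$
Y_0=\Big\{\sum_ax_a^{e+2}y_{ab}=\varphi_b\ \text{ for all }b\Big\}.
$$
The integer $t\geq3$ will be chosen large. The variety $Y_0$ is an affine bundle over $P$, hence smooth. The subscheme $\{y=w=0\}$ is $F$. Sections of a negative line bundle on a complete curve vanish, so \emph{every complete curve in $Y_0$ lies in $F$}.

Let $Y_1$ be the blow-up of $Y_0$ along $N$. By (F1), the strict transform $S=\bigsqcup S_i$ of $F$ is smooth and transversal to the exceptional divisor. Here $S_i$ is the blow-up of $F_i$ along the preimage of $N$. Let $\Delta_{ij}\subset S_i$ be the divisor over $N_j$, and let $\varpi_i:S_i\to B_i$ be the projection when it is defined.

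Finally let $Y=Y(F)$ be the blow-up of $Y_1$ along $S$. Put $s=\dim Y-d\geq3$. We have exceptional divisors $E=\sum E_i$ and $G=\sum G_j$, with smooth projective morphisms
$$
E_i\to S_i,\qquad G_j\to N_j.
$$
The first is a $\PP^{s-1}$-bundle. The fibers of the second are projective spaces blown up along disjoint points or lines.

A rational curve in $Y$ is either contracted in $Y_0$, or maps into the image of a fiber of some $F_i\to B_i$ with degree a positive multiple of $h$. The maps $Y\to Y_0$, $F_i\to Y_0$ and $F_i\to B_i$ are proper. So Lemma \ref{proper} (i) shows that $Y$ has proper evaluation maps.

\subsection{Consequences of a mixed Frobenius structure}
From now on $\HH$ stands for either one of the functors $H^{\even}$ and $H^+$.

\begin{proposition}\label{test}
Let $t$ be large, and suppose that the quantum cohomology $\HH(Y)$ has a MFS of charges $D_k$. Then the spaces $\HH(S_i)$, $\HH(N_j)$ and $\HH(B_i)$ have symmetric filtered forms with the following properties.
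\begin{itemize}
\item[(a)] Cup products on $\HH(S_i)$ and on $\HH(N_j)$ are self-adjoint.
\item[(b)] The two maps between $\HH(S_i)$ and $\HH(N_j)$ defined by the correspondence $\Delta_{ij}$ are adjoint.
\item[(c)] The maps $\varpi_i^*$ and $\varpi_{i*}$ are adjoint.
\item[(d)] The charges on $\HH(S_i)$ are $D_k-s$.
\end{itemize}
\end{proposition}

The proof uses one lemma of linear algebra and two computations.

\begin{lemma}\label{transfer}
Let $U$ have a symmetric filtered form, and let $u:U'\to U$ and $v:U\to U'$ be homogeneous maps of graded spaces. Suppose that $uv$ is self-adjoint, and that $vau=\mathrm{id}$ for some $a$ which preserves the filtration. Then $U'$ has a symmetric filtered form for which $u$ and $v$ are adjoint. Its charges are $D_k-|u|+|v|$.
\end{lemma}
\begin{proof}
Put $I_k'=v(I_k)$. Then $u$ and $v$ preserve the filtrations. On graded quotients $v$ is surjective, and $u$ is injective because $vau=\mathrm{id}$. Put $g_k'(vx,vy)=g_k(x,uvy)$. The right side is symmetric in $x,y$ and depends on $y$ only through $vy$. So $g'_k$ is well defined. It is nondegenerate by the injectivity of $u$, and the formula gives its charge.
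\end{proof}

\subsection{Two-point invariants}
Let $\pi:\Theta\to X$ be one of the maps $E_i\to S_i$ and $G_j\to N_j$, and let $\iota:\Theta\to Y$ be the inclusion. Put
$$
u_X=\iota_*\pi^*:\HH(X)\to\HH(Y),\qquad v_X=\pi_*\iota^*:\HH(Y)\to\HH(X).
$$
We use the following signs repeatedly. A curve contracted in $Y_0$ has $G$-degree $\leq0$, with equality only if it is contracted in $Y_1$. In that case it has negative $E$-degree.

\begin{lemma}\label{vertical}
If $\beta$ is the class of a general line in a fiber of $\pi$, then $m_\beta=u_Xv_X$.
\end{lemma}
\begin{proof}
A stable map of class $\beta$ has degree zero for $\OO_P(1)$, so it is contracted in $Y_0$. If $\Theta=E_i$, it has $G$-degree zero, so it is contracted in $Y_1$. Since $\Theta\cdot\beta=-1$, it lies in a fiber of $\pi$ in both cases. Through two general points of a fiber there is exactly one such map, namely the line joining them. The normal bundle of this line has a filtration with quotients $\OO(1)$, $\OO$ and $\OO(-1)$, so the line is unobstructed. Hence the virtual dimension of $\M_{2,\beta}$ is the dimension of the irreducible variety $\Theta\times_X\Theta$, and the virtual class pushes forward to $[\Theta\times_X\Theta]$.
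\end{proof}

\begin{lemma}\label{horizontal}
Let $t$ be large, let $F_i$ be a $\PP^r$-bundle, and put $\xi=-[E_i]$. There are a curve class $\sigma\neq0$ and an integer $a\geq0$ such that
$$
v_{S_i}\,\xi^am_\sigma\,u_{S_i}=v_{S_i}\,m_\sigma\,\xi^au_{S_i}=\pm\varpi_i^*\varpi_{i*}.
$$
\end{lemma}
\begin{proof}
We also write $G$ for the exceptional divisor of $Y_1$. Scaling $w$ splits the normal bundle of $S$ in $Y_1$ as
$$
\mathcal{N}\oplus\mathcal{L}^{\oplus t},\qquad\mathcal{L}=\OO_P(-1)\otimes\OO(-G).
$$
Here $\mathcal{N}$ is the normal bundle in the strict transform of $\{w=0\}$, so it does not depend on $t$. The differentials of the $y_{ab}$ map $\mathcal{N}\otimes\mathcal{L}^{-1}$ to a sum of copies of $\OO_P(-1)$, injectively away from $G$. So on an ordinary line $\lambda$ the bundle $\mathcal{N}\otimes\mathcal{L}^{-1}$ is negative, while $\mathcal{L}$ has degree $-h-\delta$. A section of $E$ over $\lambda$ is a line subbundle of the normal bundle, and its $E$-degree is the degree of that subbundle. This degree is therefore at most $-h-\delta$. Equality holds exactly for the constant sections of
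$$
\Sigma=\PP(\mathcal{L}^{\oplus t})=S\times\PP^{t-1}\subset E.
$$
Let $\sigma$ be the class of such a section over an ordinary line of $S_i$.

A stable map of class $\sigma$ has degree $h$ for $\OO_P(1)$. So exactly one of its components is not contracted in $Y_0$, and this component is a section of $E$ over the strict transform of a line. The maps for which the line is ordinary form an open substack $M^\circ\subset\M_{2,\sigma}$. For such a map the main component has $G$-degree $\delta=G\cdot\sigma$, so all the other components are contracted in $Y_1$. Comparing $E$-degrees shows that they are constant and that the main component is a constant section of $\Sigma$. It lies over $S_i$, since $E_i\cdot\sigma\neq0$.

The normal bundle of $\Sigma$ in $Y$ is an extension of $\mathcal{L}\boxtimes\OO(-1)$ by $(\mathcal{N}\otimes\mathcal{L}^{-1})\boxtimes\OO(1)$. It has no sections on these curves. So $M^\circ$ has the same points and tangent spaces as the corresponding moduli of maps to $\Sigma$, which is smooth and unobstructed. Thus $M^\circ$ is the product of $\PP^{t-1}$ with the space of two-pointed ordinary lines in $S_i$. The latter has dimension $d+r$. The virtual class of $M^\circ$ is the Euler class of the obstruction bundle \cite[Proposition 5.6]{BF}. On a fiber $\PP^{t-1}$, this bundle is an extension of
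$$
H^1(\lambda,\mathcal{L})\otimes\OO(-1)\quad\text{by}\quad H^1(\lambda,\mathcal{N}\otimes\mathcal{L}^{-1})\otimes\OO(1).
$$
Its rank $\rho$ does not depend on $t$, and its Euler class on the fiber is $\pm\xi^\rho$. Take $t\geq\rho+3$ and $a=t-3-\rho$.

The first two operators in the statement are given by the cycles
$$
(\pi\times\pi)_*(\iota\times\iota)^!(ev_1,ev_2)_*\big(ev_k^*\xi^a\cap[\M_{2,\sigma}]^{vir}\big)\qquad(k=1,2).
$$
They have dimension $(d+r+t-1-\rho)-a-2=d+r$. They are supported on $(S_i\times_{B_i}S_i)\cup\Omega$, where $\Omega$ is the closed set of pairs whose images in $F$ lie on a common special line. This support is proper over both factors.

The special lines depend on at most $(d-2)+(r-1)$ parameters, and the preimage of each in $S_i$ has dimension at most one. So $\dim\Omega<d+r$. The rest of the support is open in the irreducible variety $F_i\times_{B_i}F_i$ of dimension $d+r$. Hence both cycles are multiples of its closure. We can compute the multiplicity at a general point, where only $M^\circ$ contributes. For both values of $k$ it is the same number
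$$
\int_{\PP^{t-1}}\pm\xi^\rho\cdot\xi^a\cdot(-\xi)^2=\pm1.
$$
The cycle defining $\varpi_i^*\varpi_{i*}$ has the same dimension, lies in the same support, and has multiplicity one. This proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{test}}
Let $l\geq2$ be the fiber dimension of $\pi:\Theta\to X$. Then $\pi_*(\iota^*[\Theta]^l)=(-1)^l$. Therefore
$$
v_X[\Theta]^{l-1}u_X=(-1)^l,\qquad v_X\big([\Theta]^{l-2}\cup u_X(\gamma)\cup u_X(x)\big)=(-1)^l\gamma\cup x.
$$
By the first equation and Lemmas \ref{transfer} and \ref{vertical}, $\HH(X)$ has a symmetric filtered form for which $u_X$ and $v_X$ are adjoint. Its charges are $D_k-1-l$, which gives (d). Cup products on $Y$ are self-adjoint, so the second equation gives (a).

The divisors $E_i$ and $G_j$ meet transversally in the $\PP^{s-1}$-bundle over $\Delta_{ij}$. So the two maps in (b) are $v_{N_j}(-[E_i])^{s-1}u_{S_i}$ and $v_{S_i}(-[E_i])^{s-1}u_{N_j}$, and they are adjoint.

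By Lemma \ref{horizontal}, $\varpi_i^*\varpi_{i*}$ is self-adjoint. We obtain (c) from Lemma \ref{transfer} with $u=\varpi_i^*$, $v=\varpi_{i*}$ and $a=(c_1(\OO_P(1))/h)^r$.\qed

\section{Examples: sharpness of the hypotheses}
\label{sec:examples}
\subsection{Results}
\begin{theorem}\label{sharp}
In each of the following cases there is a smooth connected variety $Y$ with proper evaluation maps and the stated properties.\\
(i) The Zariski closure of the set of pairs of points joined by a chain of rational curves is proper over $Y$, but neither $H^+$ nor $H^{\even}$ admits a mixed Frobenius structure.\\
(ii) The rational curves are confined, but neither $H^+$ nor $H^{\even}$ admits a mixed Frobenius structure with a reference charge.\\
(iii) The variety $Y$ is projective over an affine variety, but $H^{\even}$ admits no mixed Frobenius structure.
\end{theorem}
Here the connection, the product and the Euler vector field are those of quantum cohomology. In each case we take $Y=Y(F)$ with $t$ large.

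\subsection{Proof of Theorem \ref{sharp} (i)}
Let $\Gamma$ be a smooth plane cubic with an isogeny $\phi:\Gamma\to\Gamma$ of degree two, for example $1+\sqrt{-1}$ on $\C/\mathbb{Z}[\sqrt{-1}]$. Let $x_1,x_2,x_3$ be embeddings of $\Gamma$ in three planes which span $\PP^8$. Let $Q_1,Q_2,Q_3$ be the scrolls swept out, as $z$ runs over $\Gamma$, by the lines joining
$$
x_1(z)\text{ to }x_2(z),\qquad x_2(z)\text{ to }x_3(z),\qquad x_3(z)\text{ to }x_1(\phi(z)).
$$
Their union $Q$ is smooth away from the three cubics. It has two independent branches along $x_2(\Gamma)$ and along $x_3(\Gamma)$, and three along $x_1(\Gamma)$. The points joined to a given point of $Q$ by chains of rational curves form a countable union of lines. So we can choose smooth points $p\in Q_1$ and $q\in Q_2$ of $Q$ whose chain classes $O_p$ and $O_q$ are different.

Let $F$ be obtained from $Q\times\C^*$ by pinching along the finite \'etale map
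$$
\{p,q\}\times\C^*\to N_0=\C^*,\qquad(p,b)\mapsto b^2,\quad(q,b)\mapsto b
$$
(cf.\ \cite{Fe}). Explicitly, take a linear form $\ell$ which vanishes at neither $p$ nor $q$. On the affine open set $\{\ell\neq0\}$, keep only the functions whose restriction to the two curves comes from $N_0$. The bundle $\OO(1)$ descends to $F$. So do $\ell$ and all forms vanishing at $p$ and $q$. Their nonvanishing loci are affine and cover $F$, so $\OO(1)$ is ample on $F$.

Along $N_0$, the variety $F$ is locally the product of $N_0$ with three independent planes. The other singular components are $N_j=x_j(\Gamma)\times\C^*$. Thus (F1)--(F3) hold with $d=3$, $r=1$, $\delta=2$ and $B_i=\Gamma\times\C^*$.

The pinching joins only the triples of chain classes $O_p\times\{b\}$, $O_p\times\{-b\}$, $O_q\times\{b^2\}$. So each chain class of $F$ lies in the image of some $Q\times\{b,-b,b^2\}$. The pairs of points lying in one such image, together with the diagonal, form a closed subset of $Y_0\times Y_0$ which is proper over $Y_0$. Its preimage in $Y\times Y$ contains the chain relation of $Y$. This proves the first assertion.

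Suppose that $\HH(Y)$ has a MFS, and apply Proposition \ref{test}. For $j\geq1$, each nonempty $\Delta_{ij}$ is a section of $\varpi_i$ and so defines a map $B_i\to N_j$. By (b) and (c), push-forward and pull-back along this map are adjoint. All these maps are the identity of $\Gamma\times\C^*$, except that $B_3\to N_1$ is $\phi\times\mathrm{id}$. Hence the six filtered forms on $\HH(\Gamma\times\C^*)$ coincide, and $\phi^*$ is adjoint to $\phi_*$.

Let $k$ be such that $1\in I_k\setminus I_{k-1}$. The linear form $g_k(1,-)$ on $I_k$ is nonzero. It is invariant under $\phi_*$, because $\phi^*1=1$. The eigenvalues of $\phi_*$ are $2$ on $H^0(\Gamma)$, of modulus $\sqrt2$ on $H^1(\Gamma)\otimes H^1(\C^*)$, and $1$ on the point class $\mathrm{pt}\in H^2(\Gamma)$. Therefore
\begin{equation}\label{forced}
\mathrm{pt}\in I_k,\qquad g_k(1,\mathrm{pt})\neq0.
\end{equation}

Now consider, for $i=1,2$, the composite
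$$
\HH(B_i)\xrightarrow{\ \varpi_i^*\ }\HH(S_i)\xrightarrow{\,-[\Delta_{i0}]\cup\,}\HH(S_i)\xrightarrow{\ \Delta_{i0}\ }\HH(N_0).
$$
The divisor $\Delta_{i0}$ is exceptional over $\{p\}\times\C^*$ for $i=1$, and over $\{q\}\times\C^*$ for $i=2$. The composite sends $1$ to the degree of this curve over $N_0$, which is $2$ for $i=1$ and $1$ for $i=2$. In both cases the adjoint sends $1$ to $\varpi_{i*}(-[\Delta_{i0}]^2)=\mathrm{pt}$. If $g'_k$ denotes the form on $\HH(N_0)$, we obtain
$$
2g_k'(1,1)=g_k(1,\mathrm{pt})=g_k'(1,1).
$$
This contradicts \eqref{forced}.\qed

\subsection{Proof of Theorem \ref{sharp} (ii)}
Let $W\subset\PP^5$ be a smooth hypersurface without rational curves. A very general hypersurface of large degree has this property \cite{Cl}. Blow up $\PP^5\times\C$ at $l$ points of $W\times\{1\}$, and remove the strict transform of $\PP^5\times\{1\}$. In the resulting variety let $T$ be the strict transform of $W\times\C$, and put
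$$
F=(\PP^5\times\{0\})\cup T,\qquad N=W\times\{0\}.
$$
The fiber of $T\to\C$ over $1$ consists of $l$ copies of $\C^4$, and the other fibers are $W$. So (F1)--(F3) hold with $d=r=5$. The rational curves of $Y$ are confined by the pull-back of the relation on $Y_0$ whose only nontrivial class is $\PP^5$.

The hypersurface $W$ has no odd cohomology. The Gysin sequence for the fiber over $1$ gives
\begin{equation}\label{betti}
\dim H^2(T)=l,\qquad H^{2j}(T)\cong H^{2j}(W)\quad(j\neq1),
\end{equation}
and all these groups are pure.

Suppose that $\HH(Y)$ has a MFS with a reference charge. By (d), after shifting the index, the charges on $\HH(T)$ and $\HH(\PP^5)$ are $5-k$. No nonzero proper subspace of $\HH(\PP^5)$ is stable under cup products and $\varpi^*\varpi_*$. So $\HH(\PP^5)$ is a single graded quotient. Its charge must be $5$, so its index is $0$.

Let $\psi:\HH(T)\to\HH(W)\to\HH(\PP^5)$ be restriction followed by push-forward. By (b), it is adjoint to the analogous map in the opposite direction. That map is zero, since classes from $\PP^5$ extend to $T$ and the fiber class $[W]\in H^2(T)$ vanishes. Hence $\psi(I_0)=0$.

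A generator $x$ of $H^8(T)$ has $\psi(x)\neq0$. So $x\in I_k\setminus I_{k-1}$ with $k\geq1$. It pairs nontrivially with a class $y$ such that $|y|=1-k$. This forces $k=1$ and $1\in I_1$. By (a), $I_1=\HH(T)$. Thus every nonzero graded quotient of $\HH(T)$ has charge at least $4$, and the mean of $|\cdot|$ on $\HH(T)$ is at least $2$. By \eqref{betti} this mean tends to $1$ as $l\to\infty$. For large $l$ we have a contradiction.\qed

\subsection{Proof of Theorem \ref{sharp} (iii)}
Let $\Gamma$ be a smooth plane cubic, and take
$$
F=\big((\Gamma\times\PP^2)\cup(\PP^2\times\Gamma)\big)\times\C^*\ \subset\ P=\PP^2\times\PP^2\times\C^*.
$$
Then $N=\Gamma\times\Gamma\times\C^*$ and $B_1=B_2=\Gamma\times\C^*$. Conditions (F1)--(F3) hold for the Segre embedding, with $r=2$, $h=1$ and $\delta=3$. The variety $Y_0$ is closed in the product of $\PP^2\times\PP^2$ with an affine variety. So $Y$ is projective over an affine variety.

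Suppose that $H^{\even}(Y)$ has a MFS. Let $p_i:N\to B_i$ be the projections. For $\gamma\in H^1(\Gamma)\otimes H^1(\Gamma)\subset H^2(N)$, Proposition \ref{test} shows that the maps
$$
\psi_\gamma(x)=p_{2*}(\gamma\cup p_1^*x),\qquad\psi'_\gamma(y)=p_{1*}(\gamma\cup p_2^*y)
$$
are adjoint. Put $U_i=H^1(\Gamma)\otimes H^1(\C^*)\subset H^2(B_i)$. The maps $\psi_\gamma$ take values in $U_2$, and their restrictions give all linear maps $U_1\to U_2$. The same holds for $\psi'_\gamma$ in the opposite direction. Hence there is one index $k$ such that all nonzero vectors of $U_1$ and of $U_2$ lie in $I_k\setminus I_{k-1}$.

If $\gamma=\alpha\otimes\alpha'$, then $\psi_\gamma'\psi_\gamma=0$ because $\alpha'\cup\alpha'=0$. So $g_k(y,y)=0$ for all $y\in U_2$. Since $g_k$ is symmetric, it vanishes on $U_2$. Now take $\gamma$ of rank two and $0\neq x\in U_1$. For every $z\in I_k$ we have
$$
g_k(z,\psi'_\gamma\psi_\gamma x)=g_k(\psi_\gamma z,\psi_\gamma x)=0.
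$$
So the nonzero vector $\psi'_\gamma\psi_\gamma x\in U_1$ lies in $I_{k-1}$. This is a contradiction.\qed

\end{document}
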